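\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\xs}{x^{\star}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\rms}[1]{[\![#1]\!]}

\title{Tight Bounds for Dueling Optimization with a Monotone Adversary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In dueling optimization with a monotone adversary, a learner submits two points of $\mathbb{R}^d$ and is shown an arbitrary point that is no worse than either. For smooth Polyak--\L{}ojasiewicz functions with condition number $\kappa$, Blum, Gupta, Li, Manoj, Saha and Yang gave an algorithm that uses $O(\kappa d\log(1/\varepsilon)^2)$ rounds. Their lower bound is $\Omega(d)$. We show that the iteration complexity is $\Theta(\kappa d\log(1/\varepsilon))$ for every $d\ge4$, every $\kappa$, and every $\varepsilon$ that is not doubly exponentially small in $\kappa d$. The optimal total cost is $\Theta(\kappa d)$. Up to logarithmic factors, the lower bound holds even for strongly convex functions, once the dimension is polylogarithmic. A monotone adversary therefore rules out both acceleration and cutting planes, which are available with ordinary comparisons. We also answer the question of Blum et al.\ about noise: the same rate is attainable when each response is arbitrary with any fixed probability below $1/2$, with a short list as output in the general case.
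\end{abstract}

\section{Introduction}

A user who is offered two items may ignore both and pick a third that she likes better. This looks helpful, since the system sees a better item than any it proposed. However, the system no longer learns how its own two proposals compare. Blum et al.~\cite{BGL} modeled such a user as a \emph{monotone adversary} and showed that a random local search still converges.

Local search is far from the best use of ordinary comparisons. For convex functions, comparisons support accelerated methods and cutting-plane methods~\cite{ZL,RM}, and noise can be removed by a majority vote. We ask how much of this survives a monotone adversary. We find that local search is optimal, so the faster methods are lost. Tolerance to noise survives, although it needs a different mechanism.

\subsection{Problem statement}

\begin{problem}[\cite{BGL}]\label{prob}
Let $f\colon\cX\to\R$ be an unknown function on $\cX\subseteq\R^d$ with minimizer $\xs$. In round $t$, the learner submits guesses $x_t^{(1)},x_t^{(2)}\in\cX$. The adversary returns a \emph{legal} response, that is, a point $r_t\in\cX$ with $f(r_t)\le\min_i f(x_t^{(i)})$. We measure:
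\begin{enumerate}
\item the number of rounds needed to output an \emph{$\eps$-optimal} point $x$, meaning $f(x)-f(\xs)\le\eps$;
\item the total \emph{cost} $\sum_{t\ge1}\big(\max_i f(x_t^{(i)})-f(\xs)\big)$.
\end{enumerate}
\end{problem}

We consider the three settings of \cite{BGL}.
\begin{itemize}
\item \textbf{P\L{}.} Here $\cX=\R^d$, and $f$ is $\beta$-smooth and $\alpha$-Polyak--\L{}ojasiewicz: for all $x,y$,
\[
|f(x)-f(y)-\ip{\nabla f(y),x-y}|\le\tfrac\beta2\norm{x-y}^2,\qquad \norm{\nabla f(x)}^2\ge2\alpha(f(x)-f(\xs)).
\]
The learner knows $\beta\ge\alpha>0$, a point $x_1$, and a bound $B\ge f(x_1)-f(\xs)$. We put $\kappa=\beta/\alpha$.
\item \textbf{Linear.} Here $d\ge2$, $\cX$ is the unit sphere, and $f(x)=-\ip{x,\xs}$ with $\xs\in\cX$.
\item \textbf{Distance.} Here $\cX$ is the unit ball, and $f(x)=\norm{x-\xs}$ with $\xs\in\cX$.
\end{itemize}
In the last two settings we put $\kappa=B=1$. Throughout, $0<\eps\le B/2$, norms are Euclidean, and logarithms are natural. The letters $c,C$ denote positive absolute constants that may change from line to line.

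\subsection{Our results}

Theorems 1--3 of \cite{BGL} give $O(\kappa d\log(B/\eps)^2)$ rounds and cost $O(\kappa dB)$. The accompanying lower bound is $\Omega(d)$, with no dependence on $\kappa$ or $\eps$. We know of no later improvement of either bound in this model.

\paragraph{Upper bound without noise.} We first remove a logarithm. This needs only a shorter schedule for the algorithm of \cite{BGL} and a different step on the sphere.

\begin{theorem}\label{thm:upper}
In each of the three settings there is an algorithm, running in time $O(d)$ per round, that with probability at least $1-e^{-\kappa d}$:
\begin{itemize}
\item for every $\eps$, holds an $\eps$-optimal point after $O\big((\kappa d+\log\log(4B/\eps))\log(B/\eps)\big)$ rounds;
\item has total cost $O(\kappa dB)$.
\end{itemize}
\end{theorem}

\paragraph{Upper bound with noise.} The first open problem of \cite{BGL} asks for an algorithm or an impossibility result in the following model. Conditioned on the past and on the current guesses, the response is legal with probability at least $1/2+\nu$. Otherwise it is any point of $\cX$. We give an algorithm for every known $\nu\in(0,1/2]$.

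\begin{theorem}\label{thm:noise}
Let $\delta\in(0,1/2)$, $\lambda=\log(\log(4B/\eps)/\delta)$ and $C_\nu=\nu^{-4}\log(1/\nu)$. In the noisy model there are algorithms that achieve the following with probability at least $1-\delta$.
\begin{itemize}
\item In the linear and distance settings, the algorithm outputs an $\eps$-optimal point within $O(C_\nu(d+\lambda^3)\log(1/\eps))$ rounds. Its total cost is $O(C_\nu(d+\log(1/\delta)^3))$.
\item In the P\L{} setting, within $O(C_\nu(\kappa d+\lambda^2)\log(B/\eps))$ rounds it outputs $O(\nu^{-1}\log(1/\delta))$ points, one of which is $\eps$-optimal. If $f$ is $\alpha$-strongly convex, then $O(C_\nu\log(1/\delta)^3)$ more rounds produce a single $25\kappa\eps$-optimal point.
\end{itemize}
\end{theorem}

The threshold $1/2$ is sharp for finding a single point. If $\nu=0$, the adversary can return $\xs$ or a fixed decoy with equal probability, and the learner cannot tell which is which.

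\paragraph{Lower bounds.} Our main result is a lower bound that matches Theorem~\ref{thm:upper} in all parameters at once.

\begin{theorem}\label{thm:lower}
Fix one of the three settings, any $d\ge4$, and any values of the other parameters. There is a distribution over functions and noiseless adversaries under which every randomized algorithm:
\begin{itemize}
\item outputs an $\eps$-optimal point with probability at most $1/2$, if it uses at most $c\kappa d\log(B/\eps)$ rounds;
\item has total cost at least $c\kappa dB$ with probability at least $1/3$.
\end{itemize}
\end{theorem}

Hence the optimal cost is $\Theta(\kappa dB)$, and the iteration complexity is $\Theta(\kappa d\log(B/\eps))$ whenever $\eps\ge B\exp(-e^{\kappa d})$. The hard functions for large $\kappa$ are not convex. However, convexity saves at most logarithmic factors.

\begin{theorem}\label{thm:convex}
Let $\kappa\ge C$, $\eps\le cB$ and $\Lambda=\log(\kappa d\log(B/\eps))$, and suppose that $d\ge C\Lambda\log(\kappa)^2$. Even if $f$ is promised to be $\alpha$-strongly convex, an algorithm for the P\L{} setting needs
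\[
\Omega\left(\frac{\kappa d\log(B/\eps)}{\Lambda\log\kappa}\right)
\]
rounds to output an $\eps$-optimal point with probability $1/2$.
\end{theorem}

This separates Problem~\ref{prob} from ordinary dueling optimization. For $\eps=cB$, comparison algorithms need only $\widetilde O(d\sqrt\kappa)$ queries, or alternatively $O(d^2\log\kappa\log(d\kappa))$ queries~\cite{RM}. Against a monotone adversary, $\widetilde\Omega(d\kappa)$ rounds are necessary. For $\kappa=\exp(cd^{1/3})$, the two complexities are $\mathrm{poly}(d)$ and $\exp(\Omega(d^{1/3}))$.

We also obtain, up to logarithms, the iteration complexity for smooth convex functions. This class is the example given in the second open problem of \cite{BGL}.

\begin{corollary}\label{cor:smooth}
Consider convex $\beta$-smooth functions on $\R^d$ whose sublevel set $\{f\le f(x_1)\}$ lies within a known distance $R$ of $\xs$. Let $A=\beta R^2/\eps\ge C$. Then $O(dA)$ rounds suffice to find an $\eps$-optimal point with probability $1-e^{-d}$. If $d\ge C\log(A)^3$, then $\Omega(dA/(\log A\log(dA)))$ rounds are necessary.
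\end{corollary}

\subsection{Technical overview}

\paragraph{Populations in place of votes.} Under noise, we never try to decide whether a response was legal. We keep a list of points and query random pairs from it. If a small fraction $p$ of the list is good, then a pair contains a good point with probability about $2p$. The response is then good with probability about $(1+2\nu)p$. So good points multiply even though we cannot recognize them. A recursion that uses small lists often and large lists rarely keeps the overhead independent of $d$.

\paragraph{A hidden valley.} For Theorem~\ref{thm:lower}, we put the minimizer at the end of a narrow valley around a random curve. Each halving of $f$ takes $\Theta(\kappa)$ segments of the curve. The adversary reveals a constant number of segments every $d$ rounds, and in between it leaks $O(1)$ bits per round. At a point $k$ segments ahead, the current sublevel set has width about $k^{1/2}$, while the position of the curve is uncertain by about $k^{7/8}$. A guess there gains $k$ segments with probability about $k^{-3(d-1)/8}$. For $d\ge4$, such guesses do not pay.

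\paragraph{Ignoring the learner.} A convex valley cannot be hidden in this way, because every gradient carries information about $\xs$. For Theorem~\ref{thm:convex}, the adversary instead recites a random path chosen in advance. Positions on the path depend only on past randomness, and the prescribed gradients depend only on future randomness. Every step that the learner proposes is then almost orthogonal to the gradient, so the next point of the path is a legal response.

\subsection{Related works}

\paragraph{Optimization from comparisons.} Dueling convex optimization was studied in \cite{JNR,SKM}. Linear rates for random search are familiar when function values or comparisons are available~\cite{SMG,BGR,GKK}, and Theorem~\ref{thm:upper} is in that tradition. Cutting-plane and accelerated comparison methods appear in \cite{ZL,LGK,RM}.

\paragraph{Lower bounds.} Yue, Fang and Lin~\cite{YFL} proved an $\Omega(\kappa\log(1/\eps))$ bound for deterministic first-order methods on P\L{} functions, in a dimension that grows with $\kappa$. For smooth convex functions and exact values, Dorn et al.~\cite{DDL} proved the bound $\Omega(d\min\{d,\sqrt A\})$. Hiding a random path is a classical idea in local search~\cite{Ald}, and Bubeck and Mikulincer~\cite{BM} used unpredictable walks for lower bounds on finding stationary points. Our curve follows the multiscale construction of H\"aggstr\"om and Mossel~\cite{HM}, and Lemma~\ref{lem:valley} is a one-sided form of the regularized distance~\cite{Ste}. Building a smooth convex function from prescribed values and gradients is also a known tool~\cite{THG,ALM}.

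\paragraph{Computing with noise.} Restoring a bundle of unreliable values goes back to von Neumann~\cite{vN}. Lemma~\ref{lem:boost} is the binary tournament calculation from the analysis of non-elitist evolutionary algorithms~\cite{DL,CDEL}. Spending more redundancy at higher levels of a tree is an idea from \cite{FRPU}.

\subsection{Future work}

Several gaps remain. We do not know whether the $\log\log$ term in Theorem~\ref{thm:upper} or the logarithmic losses in Theorem~\ref{thm:convex} can be removed. Theorem~\ref{thm:lower} does not cover $d\le3$. Some restriction is needed there, since for $d=1$ a sweep over $O(\sqrt\kappa)$ grid points halves the suboptimality. Under noise, we have not optimized $C_\nu$, and we prove no cost bound for general P\L{} functions.

\section{Proofs of upper bound results}

Let $\Phi(x)=f(x)-f(\xs)$ in the P\L{} setting, and let $\Phi(x)=\frac12\norm{x-\xs}^2$ in the other two. The suboptimality is $\Phi$ in the linear setting and $\sqrt{2\Phi}$ in the distance setting. So $\Phi$ always orders points as $f$ does. Put $m=\lceil16\kappa d\rceil$.

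We use two standard facts. First, if $u$ is a uniform unit vector in $\R^n$ and $v$ is a fixed unit vector, then $\ip{u,v}\ge1/(2\sqrt n)$ with probability at least $1/8$ \cite[Lemma 7]{BGL}. Second, suppose each of $n$ events has probability at least $p$ given the past. Then the number that occur dominates a binomial variable, so it is below $(1-\eta)pn$ with probability at most $e^{-\eta^2pn/2}$. We refer to this as the Chernoff bound.

\begin{lemma}\label{lem:step}
Given $x\in\cX$ and $0<\Delta\le B$, we can sample $x^+\in\cX$ in time $O(d)$ so that the following hold.
\begin{enumerate}
\item If $\Phi(x)\le\Delta$, then $\Phi(x^+)\le2\Delta$.
\item If $\Delta/2\le\Phi(x)\le\Delta$, then $\Phi(x^+)\le\Phi(x)-\Delta/(2m)$ with probability at least $1/8$.
\item In the linear and distance settings, $\norm{x^+-x}\le\sqrt\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the P\L{} setting, let $x^+=x-hu$, where $u$ is a uniform unit vector and $h=\sqrt{\alpha\Delta}/(2\beta\sqrt d)$. Claim 1 follows from smoothness, $\norm{\nabla f(x)}^2\le2\beta\Phi(x)$ and $\beta h^2\le\Delta/4$. In claim 2 we have $\norm{\nabla f(x)}\ge\sqrt{\alpha\Delta}$. So with probability at least $1/8$,
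\[
f(x)-f(x^+)\ge\frac{h\sqrt{\alpha\Delta}}{2\sqrt d}-\frac{\beta h^2}2=\frac{\Delta}{8\kappa d}.
\]
In the distance setting, take this step for $\Phi$ with $\alpha=\beta=1$ and project onto the ball. Projection does not increase the distance to $\xs$ or to $x$.

In the linear setting, let $x^+=\sqrt{1-h^2}\,x+hu$, where $u$ is a uniform unit vector orthogonal to $x$ and $h^2=\Delta/(32d)$. Then $\norm{x^+-x}\le\sqrt2h$, which gives claims 1 and 3. In claim 2, the component of $\xs$ orthogonal to $x$ has squared norm $\Phi(x)(2-\Phi(x))\ge\Delta/2$. So with probability at least $1/8$ we have $\ip{x^+-x,\xs}\ge-h^2+h\sqrt{\Delta/(8d)}=h^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:upper}}

Start from a point with $\Phi\le B$. In the three settings, this is $x_1$, the response to a pair of antipodal points, and the origin, respectively. Phase $i=0,1,\dots$ uses $\Delta_i=B2^{-i}$ and lasts $T_i=\lceil64(m+2\log(i+2))\rceil$ rounds. In each round we submit the current point $x$ together with $x^+$, and we move to the response.

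Suppose $\Phi\le\Delta_i$ when phase $i$ begins. Call a round successful if it starts with $\Phi\le\Delta_i/2$ or if it decreases $\Phi$ by at least $\Delta_i/(2m)$. Since $\Phi$ never increases, each round is successful with conditional probability at least $1/8$, and $m$ successes give $\Phi\le\Delta_{i+1}$. By the Chernoff bound, the phase fails with probability at most $e^{-m}(i+2)^{-2}$. These probabilities sum to less than $e^{-m}$.

If no phase fails, then $n=O(\log(B/\eps))$ phases give an $\eps$-optimal point, and they take $O(n(m+\log(n+2)))$ rounds. The cost is $O(\sum_iT_i\Delta_i)=O(mB)$, or $O(\sum_iT_i\sqrt{\Delta_i})=O(m)$ in the distance setting. \qed

\subsection{Proof of Theorem \ref{thm:noise}}

The \emph{level} of a list of points is the least $\ell$ such that at least a $\nu$ fraction of its entries have $\Phi\le\ell$. A \emph{source} is a procedure that produces a point using at most one round.

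\begin{lemma}[Boosting]\label{lem:boost}
Let $\theta\le1/2$. Suppose each draw from a source has $\Phi\le\ell$ with conditional probability at least $\nu/16$. In $O(C_\nu\log(1/\theta))$ rounds, and without knowing $\ell$, we can build a list that has level at most $\ell$ with probability at least $1-\theta$.
\end{lemma}

\begin{proof}
Draw a list of $n=\lceil C\nu^{-3}\log(1/(\nu\theta))\rceil$ points from the source. Then repeat the following $G=\lceil10/\nu\rceil$ times: query $n$ pairs of independent uniform entries, and replace the list by the $n$ responses.

Call a point good if $\Phi\le\ell$. The first list has good fraction at least $\nu/32$, except with probability $e^{-c\nu n}$. Suppose a list has good fraction at least $p$, where $\nu/32\le p\le\nu$. Then each response is good with conditional probability at least
\[
(\tfrac12+\nu)(2p-p^2)\ge p(1+2\nu)(1-\nu/2)\ge(1+\nu)p.
\]
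So the next list has good fraction at least $(1+\nu/2)p$, except with probability $e^{-c\nu^3n}$. Since $(1+\nu/2)^G\ge32$, the last list has good fraction at least $\nu$, except with probability $(G+1)e^{-c\nu^3n}\le\theta$.
\end{proof}

\begin{lemma}[Halving]\label{lem:halve}
Let $\mu\ge1$ and $\Delta\le B$. From a list of level at most $\Delta$, we can obtain in $O(C_\nu(m+\mu^2))$ rounds a list that has level at most $\Delta/2$ with probability at least $1-2e^{-\mu}$.
\end{lemma}

\begin{proof}
Define the \emph{rank} of a list to be $-\infty$ if its level exceeds $\Delta$, and $+\infty$ if its level is at most $\Delta/2$. Otherwise, the rank is the largest integer $j$ such that the level is at most $\Delta(1-j/(2m))$. Finite ranks lie in $\{0,\dots,m-1\}$, so it suffices to raise the rank by $m$. We apply Lemma~\ref{lem:boost} to two sources.
\begin{itemize}
\item $\mathsf{Step}(P,\theta)$ uses the source that picks a uniform entry $x$ of $P$, queries $(x,x^+)$, and returns the response. It \emph{succeeds} if its output has rank at least $\operatorname{rank}(P)+1$.
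\item $\mathsf{Merge}(P,P',\theta)$ uses the source that picks $P$ or $P'$ by a fair coin and returns a uniform entry. It \emph{succeeds} if its output has rank at least $\max\{\operatorname{rank}(P),\operatorname{rank}(P')\}$.
\end{itemize}
A draw meets the required threshold with probability at least $\nu\cdot\frac18\cdot\frac12$ in the first case, by Lemma~\ref{lem:step}, and at least $\nu/2$ in the second. So each call fails with conditional probability at most $\theta$. With $\theta_k=2^{-k-4}$, define
\[
\mathsf{Run}_0(P)=\mathsf{Step}(P,\theta_0),\qquad
\mathsf{Run}_k(P)=\mathsf{Merge}\big(P,\mathsf{Run}_{k-1}(\mathsf{Run}_{k-1}(P)),\theta_k\big).
\]
Then $\mathsf{Run}_k$ takes $O(C_\nu\sum_{j\le k}2^{k-j}(j+4))=O(C_\nu2^k)$ rounds.

The recursive calls form a binary tree with $2^k$ leaves. Say that a node succeeds if its own $\mathsf{Step}$ or $\mathsf{Merge}$ does. Call a leaf \emph{clean} if all nodes on its path to the root, and all their siblings, succeed. We claim that if the root succeeds, then the rank rises by at least the number of clean leaves. This is clear for $k=0$. If both children of the root succeed, it follows by induction. If one child fails, then no leaf is clean, and the merge at the root preserves the rank of $P$.

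A given leaf is unclean with probability at most $2\sum_j\theta_j\le1/4$. By Markov's inequality, $\mathsf{Run}_k$ therefore raises the rank by at least $2^{k-1}$ with probability at least $1/2$.

Choose $k$ with $\mu+\log m\le2^k\le2(\mu+\log m)$, and let $n=\lceil16(m2^{-k}+\mu)\rceil$. Repeat $n$ times the update $P\gets\mathsf{Merge}(P,\mathsf{Run}_k(P),e^{-\mu}/n)$. Except with probability $e^{-\mu}$, all these merges succeed. Except with probability $e^{-n/16}\le e^{-\mu}$, at least $n/4$ of the runs gain $2^{k-1}$, for a total gain of at least $m$. The number of rounds is $O(C_\nu n2^k)=O(C_\nu(m+\mu^2))$.
\end{proof}

\begin{lemma}[Selection]\label{lem:select}
Let $\mu\ge1$. Suppose that all points with $\Phi\le\Delta$ lie within a known distance $r$ of $\xs$. From a list of level at most $\Delta$, we can find in $O(C_\nu\mu^3)$ rounds a point that is within $5r$ of $\xs$ with probability at least $1-2e^{-\mu}$.
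\end{lemma}

\begin{proof}
Draw $k=\lceil\mu/\nu\rceil$ candidates from the list. Except with probability $e^{-\mu}$, some candidate $z$ has $\Phi(z)\le\Delta$. Query each pair of candidates at distance more than $4r$ a total of $\lceil C\nu^{-2}(\mu+\log k)\rceil$ times. One member of the pair \emph{beats} the other if more than half of the responses lie within $2r$ of it. The two cannot beat each other. Output any unbeaten candidate.

A legal response to a pair containing $z$ lies within $r$ of $\xs$, and hence within $2r$ of $z$. So, except with probability $e^{-\mu}$, the point $z$ beats every candidate farther than $4r$ from it. Then $z$ is unbeaten, and every unbeaten candidate is within $4r$ of $z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:noise}]
Start with the list $(x_1)$, a pair of antipodal points, or $(0)$, according to the setting. Its level is at most $B$. In phase $i\ge0$, apply Lemma~\ref{lem:halve} with $\Delta_i=B2^{-i}$ and $\mu_i=\log(8(i+2)^2/\delta)$. We have $\sum_i4e^{-\mu_i}\le\delta/2$, and $\mu_i=O(\lambda)$ during the first $O(\log(B/\eps))$ phases.

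In the P\L{} setting, stop when $\Delta_i\le\eps$ and output $\lceil\nu^{-1}\log(4/\delta)\rceil$ random entries. If $f$ is strongly convex, apply Lemma~\ref{lem:select} with $r=\sqrt{2\eps/\alpha}$ and $\mu=\log(8/\delta)$. The result has suboptimality at most $\frac\beta2(5r)^2=25\kappa\eps$.

In the other two settings, let $r_i=\sqrt{2\Delta_i}$. We also maintain a point $z_i\in\cX$ within $5r_i$ of $\xs$. Any $z_0$ will do, and we compute $z_{i+1}$ by Lemma~\ref{lem:select}, with parameter $\mu_i$, at the end of phase $i$. Throughout phase $i$, we replace by $z_i$ every list entry or response that is farther than $6r_i$ from $z_i$. A replaced point has $\Phi>\Delta_i$. The three lemmas rely only on points with $\Phi\le\Delta_i$, so their proofs are unaffected.

All guesses of phase $i$ now lie within $12r_i$ of $\xs$. Hence the total cost is
\[
O\Big(C_\nu\sum_{i\ge0}(d+\mu_i^3)2^{-i/2}\Big)=O\big(C_\nu(d+\log(1/\delta)^3)\big).
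\]
Finally, $z_i$ is $\eps$-optimal as soon as $5r_i\le\eps$.
\end{proof}

\section{Proofs of lower bound results}

Our random functions and adversaries do not depend on the algorithm. By conditioning on its coins, we may assume that the algorithm is deterministic.

\subsection{Proof of Theorem \ref{thm:lower}}

It suffices to prove the first claim. Indeed, apply it with $\eps=B/2$, and regard a guess in round $t$ as the output of a $(t-1)$-round algorithm. Each of the first $\Omega(\kappa d)$ rounds then costs more than $B/2$ with probability at least $1/2$. So with probability at least $1/3$, a quarter of them do.

\paragraph{Bounded condition number.} Let $\xs$ be uniform in $\cX$ in the linear and distance settings. In the P\L{} setting, let $f(x)=\frac\alpha2\norm{x-\xs}^2$, with $\xs$ uniform in the ball of radius $\sqrt{2B/\alpha}$ around $x_1$. A fixed point is $\eps$-optimal with probability at most $\frac12(2\eps-\eps^2)^{(d-1)/2}$, $\eps^d$ and $(\eps/B)^{d/2}$, respectively. The first bound holds because a spherical cap of angle $\vartheta\le\pi/2$ has measure at most $\frac12\sin^{d-1}\vartheta$. All three bounds are at most $\frac12(\eps/B)^{d/8}$.

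Let the adversary return the better guess. Then a $T$-round algorithm has at most $2^T$ possible outputs, so it succeeds with probability at most $1/2$ when $T\le\frac d8\log_2(B/\eps)$. This counting argument, which extends that of \cite{BGL}, proves the theorem whenever $\kappa$ is bounded by a constant. From now on we are in the P\L{} setting with large $\kappa$.

\paragraph{The function.} We need a smooth substitute for the squared distance to a rough curve. Write points of $\R^d$ as $(s,y)\in\R\times\R^{d-1}$.

\begin{lemma}\label{lem:valley}
For every $1$-Lipschitz $\gamma\colon\R\to\R^{d-1}$ there is a function $F\colon\R^d\to\R$ such that, with $D=\norm{y-\gamma(s)}$:
\begin{enumerate}
\item $D^2/16\le F(s,y)\le D^2$;
\item $\nabla F$ is $C$-Lipschitz, $\norm{\nabla F(s,y)}\le CD$, and $\norm{\nabla_yF(s,y)}\ge D/24$;
\item $F(s,y)$ depends on $\gamma$ only through its restriction to $[s,\infty)$.
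\end{enumerate}
\end{lemma}

\begin{proof}
Fix a smooth nondecreasing $\psi$ that equals $0$ on $(-\infty,2]$ and $1$ on $[3,\infty)$. Fix a smooth probability density $\varphi$ supported in $[0,1]$. Define
\[
G_\rho(s,y)=\int\psi\Big(\frac{\norm{y-\gamma(u)}}\rho\Big)\varphi\Big(\frac{u-s}\rho\Big)\frac{du}\rho,
\qquad F=\int_0^\infty2\rho\,G_\rho\,d\rho.
\]
Claim 3 is immediate. For $u\in[s,s+\rho]$, the quantity $\norm{y-\gamma(u)}$ is within $\rho$ of $D$. So $G_\rho=1$ for $\rho\le D/4$ and $G_\rho=0$ for $\rho\ge D$. This gives claim 1.

Derivatives of $G_\rho$ in $s$ fall only on $\varphi$. The map $y\mapsto\psi(\norm y)$ has gradient and Hessian bounded, in operator norm, by absolute constants. Hence $\norm{\nabla G_\rho}\le C/\rho$ and $\norm{\nabla^2G_\rho}\le C/\rho^2$. Near a point with $D>0$, only $\rho\in[D/5,2D]$ contributes to the derivatives of $F$. Thus $\norm{\nabla F}\le CD$ and $\norm{\nabla^2F}\le C$ there. On the graph of $\gamma$, claim 1 gives $\nabla F=0$.

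To bound $\norm{\nabla F(x)-\nabla F(x')}$, use the Hessian bound if the segment $[x,x']$ avoids the graph. If it meets the graph at $z$, use $\norm{\nabla F(x)}+\norm{\nabla F(x')}\le C(\norm{x-z}+\norm{z-x'})=C\norm{x-x'}$.

Finally, let $D>0$, $v=(y-\gamma(s))/D$ and $b_t(\rho)=\norm{y-\gamma(s+\rho t)}/\rho$ for $t\in[0,1]$. Where $\psi'(b_t(\rho))\ne0$, the vector $y-\gamma(s+\rho t)$ has norm at least $2\rho$ and is within $\rho$ of $Dv$. So its cosine with $v$ is at least $1/2$, and
\[
\ip{\nabla_yF,v}\ge\int_0^1\varphi(t)\int_{D/4}^D\psi'(b_t(\rho))\,d\rho\,dt.
\]
On $[D/4,D]$, the function $b_t$ is Lipschitz with $|b_t'|\le(1+b_t)/\rho\le24/D$, and $\psi(b_t)$ passes from $1$ to $0$. So the inner integral is at least $D/24$.
\end{proof}

For an integer $K\ge1$, let
\[
f(s,y)=s^2/2+KF(s,y).
\]
Its minimum is $0$, attained at $(0,\gamma(0))$. Lemma~\ref{lem:valley} gives $KD\le24\norm{\nabla f}$ and $|s|\le\norm{\nabla f}+CKD$. Therefore $f\le s^2/2+KD^2\le C\norm{\nabla f}^2$. So $f$ is $C_1K$-smooth and $C_1^{-1}$-P\L{} for an absolute constant $C_1$.

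Take $K=\lfloor\kappa/C_1^2\rfloor$. We will have $\gamma(1)=0$, and we start from $(1,0)$, where $f=1/2$. Multiplying $f$ by $2B$, and then dilating and translating the domain, gives an instance with the prescribed $\alpha,\beta,B,x_1$. We work with the unscaled function, for which the target accuracy is $\eps/(2B)$.

\paragraph{The curve.} Let $s_j=e^{-j/K}$ for $j\ge0$. For each dyadic interval $I=[b2^\ell,(b+1)2^\ell)$, with integers $b,\ell\ge0$, draw $\xi_I$ independently and uniformly from the unit ball of $\R^{d-1}$. Let $\gamma$ be continuous, zero on $[1,\infty)$, constant on $(-\infty,0]$, and linear on $[s_{j+1},s_j]$ with slope
\[
(1-2^{-1/8})\sum_{I\ni j}|I|^{-1/8}\xi_I.
\]
This curve is $1$-Lipschitz. Define the \emph{anchors} $a_j=(s_j,\gamma(s_j))$, so that $f(a_j)=s_j^2/2$. Let $\cF_\tau$ be generated by the $\xi_I$ with $\min I<\tau$. It determines $\gamma$ on $[s_\tau,\infty)$, and hence $f$ on $\{s\ge s_\tau\}$. Write $\bar k=\min\{k,K\}$.

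\begin{lemma}\label{lem:spread}
For all integers $\tau\ge0$ and $k\ge1$, all $w>0$, and all $\cF_\tau$-measurable $y$,
\[
\Pr\big[\norm{y-\gamma(s_{\tau+k})}\le w\mid\cF_\tau\big]\le\Big(\frac{CKw}{s_\tau\bar k^{7/8}}\Big)^{d-1}.
\]
\end{lemma}

\begin{proof}
The interval $[\tau,\tau+\bar k)$ contains a dyadic interval $I$ with $|I|\ge\bar k/4$. For $j\in I$ we have $s_j-s_{j+1}\ge s_\tau/(eK)$. So the coefficient of $\xi_I$ in $\gamma(s_{\tau+k})$ has absolute value at least $cs_\tau\bar k^{7/8}/K$. Condition on all the other vectors, which include those generating $\cF_\tau$, and compare volumes of balls.
\end{proof}

\paragraph{The adversary.} Let $k_0$ be a large absolute constant, and assume that $K$ is large compared with $k_0$. Put $H=\lceil K\log K\rceil$, so that $s_{\tau+H}\le s_\tau/K$.

Relative to an integer \emph{base} $\tau$, call $x=(s,y)$ \emph{near} if $s>s_{\tau+k_0}$. Otherwise, its \emph{depth} is the largest integer $k\in[k_0,H]$ with $s\le s_{\tau+k}$. Such a point is a \emph{hit} if
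\begin{equation}\label{eq:hit}
\norm{y-\gamma(s_{\tau+k})}\le7s_\tau\sqrt{\bar k}/K,
\end{equation}
and a \emph{miss} if not. The \emph{jump} $J_\tau(x)$ of a hit is the least $j>k$ such that
\[
s\ge s_{\tau+j}\quad\text{or}\quad\norm{y-\gamma(s_{\tau+j})}\ge4s_{\tau+j}.
\]
In particular, the jump is $k+1$ when $k<H$. For near points and misses we put $J_\tau(x)=0$.

\begin{lemma}\label{lem:values}
A near point has $f(x)>f(a_{\tau+k_0})$. A miss has $f(x)>f(a_\tau)$. A hit with finite jump $j$ has $f(x)\ge f(a_{\tau+j})$.
\end{lemma}

\begin{proof}
The first claim follows from $f\ge s^2/2$.

For the second, suppose $x$ has depth $k$ and $f(x)\le s_\tau^2/2$. Then $D^2\le8(s_\tau^2-s^2)/K$. We also have $s_\tau^2-s^2\le4s_\tau^2\bar k/K$. This is trivial for $k\ge K$, and for $k<K$ it follows from $s>s_{\tau+k+1}$. Hence $D\le6s_\tau\sqrt{\bar k}/K$. Moreover, $\norm{\gamma(s)-\gamma(s_{\tau+k})}$ is at most $s_{\tau+k}-s_{\tau+k+1}$ if $k<H$, and at most $s_{\tau+H}$ if $k=H$. Both bounds are at most $s_\tau/K$, so $x$ is a hit.

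The third claim is clear if $s\ge s_{\tau+j}$. Otherwise $\norm{\gamma(s)-\gamma(s_{\tau+j})}\le s_{\tau+j}$. Then $D\ge3s_{\tau+j}$, and so $f(x)\ge9s_{\tau+j}^2/16$.
\end{proof}

The adversary divides time into \emph{days}. Each day has a base $\tau$, and the first base is $0$.
\begin{itemize}
\item If neither guess is a hit, it returns the best point among $a_\tau$ and the near guesses, breaking ties in a fixed order. After $d$ such rounds, it starts a new day with base $\tau+k_0$.
\item If some guess is a hit, let $j$ be the larger of the two jumps. It returns $a_{\tau+j}$ and starts a new day with base $\tau+j$.
\end{itemize}
These responses are legal by Lemma~\ref{lem:values}. After an infinite jump, the adversary returns $\xs$ forever; Lemma~\ref{lem:jump} shows that this has probability zero. Let $J_\tau$ be the jump that ends the day with base $\tau$. We put $J_\tau=0$ if there is no such day or if it has no hit.

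Earlier misses tell the learner something about the unrevealed part of the curve. The next lemma lets us avoid conditioning on them.

\begin{lemma}\label{lem:replay}
For each $\tau$ there is an $\cF_\tau$-measurable set $Q_\tau$ of at most $3^d$ points such that, if some day has base $\tau$, then all guesses of that day lie in $Q_\tau$.
\end{lemma}

\begin{proof}
We replay the interaction using only $\cF_\tau$, on the supposition that $\tau$ will be a base. Consider an earlier day, with base $\tau'<\tau$. Bases increase by at least $k_0$, so $\tau'+k_0\le\tau$. Thus we know $a_{\tau'}$ and can evaluate $f$ at near guesses.

A guess of depth $k\ge\tau-\tau'$ must be a miss, since a hit would move the base beyond $\tau$. The replay declares it a miss without testing. For a guess of smaller depth, the test \eqref{eq:hit} uses only $\cF_\tau$. So does the computation of its jump, which cannot exceed $\tau-\tau'$. If the replay finds that the base will skip $\tau$, it stops and sets $Q_\tau=\emptyset$.

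Otherwise the replay reaches base $\tau$, with an $\cF_\tau$-measurable history. This is the true history whenever $\tau$ really is a base. During that day, every response except possibly the last is $a_\tau$ or one of the two guesses. Let $Q_\tau$ contain the guesses made along all these continuations. There are at most $2\sum_{i<d}3^i<3^d$ of them.
\end{proof}

\begin{lemma}\label{lem:jump}
If $k_0$ and $K$ are large enough, then $\E J_\tau\le1/8$ for every $\tau$ and every $d\ge4$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:replay}, $J_\tau\le\sum_{x\in Q_\tau}J_\tau(x)$. Condition on $\cF_\tau$ and fix $x\in Q_\tau$ of depth $k$. By Lemma~\ref{lem:spread}, $x$ is a hit with probability at most $(C\bar k^{-3/8})^{d-1}$. In that case $\min\{J_\tau(x),2H\}\le4\bar k\log\bar k$, as one checks separately for $k<K$ and $k\ge K$.

For $j\ge2H$, the event $J_\tau(x)>j$ requires $\norm{y-\gamma(s_{\tau+j})}<4s_\tau e^{-j/K}$. By Lemma~\ref{lem:spread}, this has probability at most $(CK^{1/8}e^{-j/K})^{d-1}$. Absorbing $3^d\le9^{d-1}$ into the constants, we get
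\[
3^d\,\E[J_\tau(x)\mid\cF_\tau]\le4\bar k\log\bar k\,\big(C\bar k^{-3/8}\big)^{d-1}+\sum_{j\ge2H}\big(CK^{1/8}e^{-j/K}\big)^{d-1}.
\]
Since $\bar k\ge k_0$ and $e^{-2H/K}\le K^{-2}$, the quantities in parentheses are below $1$. We may therefore replace $d-1$ by $3$. The right side is then at most $C\bar k^{-1/8}\log\bar k+CK^{-4}\le1/8$.
\end{proof}

We can now finish the proof. Let $n=\lfloor\frac K2\log(B/\eps)\rfloor-k_0$, which is at least $\frac K4\log(B/\eps)$ for large $K$. By Lemma~\ref{lem:jump} and Markov's inequality, $\sum_{\tau<n}J_\tau\le n/2$ with probability at least $3/4$. Assume this event.

Let the algorithm use $T$ rounds, where $T+1<nd/(2k_0)$, and treat its output as a guess in round $T+1$. During these rounds, days without a hit advance the base by at most $k_0(T+1)/d<n/2$ in total. So the base stays below $n$. By Lemma~\ref{lem:values}, every guess has value greater than $f(a_{n+k_0})\ge\eps/(2B)$, and the output fails. Since $nd/(2k_0)=\Omega(\kappa d\log(B/\eps))$, Theorem~\ref{thm:lower} follows. \qed

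\subsection{Proof of Theorem \ref{thm:convex}}

\paragraph{The path.} Let $K=\lfloor\kappa/C_2\rfloor$, $L=1+\log K$ and $N=c_1Kd/(L\Lambda)$. Here $C_2$ is a large constant and $c_1$ is a small one, both chosen below. The hypothesis on $d$ ensures that $N\ge KL$. We show that $T=\lfloor\frac N4\log(B/\eps)\rfloor$ rounds do not suffice. Put $M=T+1+\lceil N\rceil$, and note that $\log M=O(\Lambda)$.

Let $z_1,z_2,\dots$ be independent $\mathcal N(0,I_d/d)$ vectors. With $\sigma_i=e^{-i/N}$ and $w_k=\sqrt{\min\{k,K\}}$, define positions, gradients and heights for $t\ge0$ by
\[
p_t=\sum_{i=1}^tw_{t+1-i}\,\sigma_iz_i,\qquad
g_t=-\sum_{i>t}\frac{\sigma_iz_i}{w_{i-t}},\qquad
h_t=\frac14\sum_{i>t}\sigma_i^2.
\]
The starting point is $p_0=0$. For $X=\sum_ib_iz_i$, write $\rms X^2=\E\norm X^2=\sum_ib_i^2$.

\begin{lemma}\label{lem:moments}
For all $j,t\ge0$, with $V=4|h_j-h_t|$,
\begin{gather*}
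\rms{p_j-p_t}^2\le CKV,\qquad \sigma_t\rms{p_j-p_t}\le C\sqrt L\,V,\qquad \rms{g_j-g_t}^2\le2V,\\
\rms{g_t}^2\le2\sigma_t^2N/K,\qquad h_j-h_t-\E\ip{g_t,p_j-p_t}\ge V/4.
\end{gather*}
\end{lemma}

\begin{proof}
The fourth bound follows from $\rms{g_t}^2\le\sigma_t^2(L+N/(2K))$. The others are trivial for $j=t$. Let $j=t+n$ with $n\ge1$, so that $V=\sum_{t<i\le j}\sigma_i^2$. We have
\begin{equation}\label{eq:incr}
\rms{p_j-p_t}^2=\sum_{t<i\le j}w_{j+1-i}^2\sigma_i^2+\sum_{k=1}^{\min\{t,K-1\}}(w_{k+n}-w_k)^2\sigma_{t+1-k}^2.
\end{equation}
The first sum is at most $KV$. In the second, $(w_{k+n}-w_k)^2\le\min\{n,K\}$ and $\sigma_{t+1-k}\le e\sigma_t$, because $K\le N$. Since $\sigma_t^2\min\{n,K\}\le e^2V$, the first bound follows.

For $n=1$, use $(w_{k+1}-w_k)^2\le1/(4k)$ in \eqref{eq:incr} to get $\rms{p_{t+1}-p_t}\le C\sqrt L\,\sigma_{t+1}$. Summing the geometric series shows that $\sigma_t\sum_{t<i\le j}\sigma_i\le2eV$. The triangle inequality now gives the second bound. For the third, telescoping gives
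\[
\rms{g_j-g_t}^2\le V+\sigma_j^2\sum_{k\ge1}(w_k^{-2}-w_{k+n}^{-2})\le V+n\sigma_j^2\le2V.
\]
For the fifth, $-\E\ip{g_t,p_j-p_t}=\sum_{k=1}^n\sigma_{t+k}^2w_{n+1-k}/w_k$. The terms with $k\le(n+1)/2$ have $w_{n+1-k}\ge w_k$ and carry at least half of $V$. So the sum is at least $V/2$, while $h_j-h_t=-V/4$.

Now let $j<t$. The first three bounds follow by symmetry and $\sigma_t\le\sigma_j$. The fifth holds with equality, since $g_t$ is independent of $p_j-p_t$.
\end{proof}

Let $X$ and $Y$ be linear combinations of the $z_i$. Then $\ip{X,Y}$ is a sum of $d$ independent products of jointly Gaussian variables. For $\eta\le1$, Bernstein's inequality \cite[Section 2.8]{Ver} gives
\[
\Pr\big[|\ip{X,Y}-\E\ip{X,Y}|>\eta\rms X\rms Y\big]\le2e^{-c\eta^2d}.
\]
Take $\eta=C\sqrt{\Lambda/d}\le1$, with $C$ large enough for a union bound over $O(M^2)$ events. Put $\omega_t=\eta\sigma_t\sqrt{2N/K}$. Then $\eta\rms{g_t}\le\omega_t\le C\sigma_t\sqrt{c_1/L}$. By Lemma~\ref{lem:moments}, we can choose $c_1$ so small that $\omega_t\le\sigma_{t+1}$ and $\omega_t\rms{p_j-p_t}\le V/32$.

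Consequently, with probability at least $0.9$, we have $\norm{g_0}^2\le4N/K$ and, for all $0\le j,t\le M$,
\begin{equation}\label{eq:good}
\begin{gathered}
h_j-h_t-\ip{g_t,p_j-p_t}\ge3V/16,\qquad \omega_t\norm{p_j-p_t}\le V/16,\\
\norm{p_j-p_t}^2\le C_3KV,\qquad \norm{g_j-g_t}^2\le4V.
\end{gathered}
\end{equation}
Here $C_3\ge1$ is an absolute constant. Call the path \emph{good} in this case. If it is not good, we use any admissible instance.

\paragraph{The function.} Let $\alpha_0=1/(16C_3K)$ and $\beta_0=128$. With $C_2=2048C_3$, we have $\beta_0/\alpha_0\le\kappa$. For $0\le j\le M$, define
\[
q_j(x)=h_j+\ip{g_j,x-p_j}+\tfrac{\beta_0}2\norm{x-p_j}^2.
\]
Let $f$ be the supremum of all quadratics with Hessian $\alpha_0I_d$ that lie below every $q_j$. Then $f-\frac{\alpha_0}2\norm\cdot^2$ is the convex conjugate of $\max_j(q_j-\frac{\alpha_0}2\norm\cdot^2)^*$. This maximum is $(\beta_0-\alpha_0)^{-1}$-strongly convex, so its conjugate is convex and $(\beta_0-\alpha_0)$-smooth. Hence $f$ is $\alpha_0$-strongly convex and $\beta_0$-smooth. Also, $f(p_j)\le h_j$.

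\begin{lemma}\label{lem:minorant}
Suppose the path is good, $t\le M$ and $\norm v\le\omega_t$. Then for all $x$,
\[
f(x)\ge h_t-\tfrac1{64}\norm v^2+\ip{g_t+v,x-p_t}+\tfrac{\alpha_0}2\norm{x-p_t}^2.
\]
\end{lemma}

\begin{proof}
Call the right side $\ell(x)$. It suffices to show that $\ell\le q_j$ for each $j$. Write $x=p_j+u$, so that $\norm{x-p_t}^2\le2\norm u^2+2\norm{p_j-p_t}^2$. By \eqref{eq:good} and $\beta_0/2-\alpha_0\ge32$,
\[
q_j(x)-\ell(x)\ge\frac{3V}{16}-\frac V{16}-\frac V{16}+\frac{\norm v^2}{64}+\ip{g_j-g_t-v,u}+32\norm u^2.
\]
The last two terms sum to at least $-\norm{g_j-g_t-v}^2/128\ge-V/16-\norm v^2/64$.
\end{proof}

\paragraph{The adversary.} In round $t$, the adversary returns $p_t$ if this is legal, and $\xs$ otherwise.

Consider feeding $p_1,\dots,p_T$ to the algorithm regardless of legality. Let $x$ be a guess, or the output, produced after it has seen $p_1,\dots,p_t$. Then $x-p_t$ depends only on $z_1,\dots,z_t$, so it is independent of $g_t$. A Gaussian tail bound and a union bound show that, with probability at least $0.9$, all these points satisfy
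\[
|\ip{g_t,x-p_t}|\le\omega_t\norm{x-p_t}.
\]
Assume this event and that the path is good. Apply Lemma~\ref{lem:minorant} with $v=\omega_t(x-p_t)/\norm{x-p_t}$, or with $v=0$ if $x=p_t$. We obtain
\[
f(x)\ge h_t-\sigma_{t+1}^2/64\ge h_{t+1}\ge f(p_{t+1}).
\]
So all the responses $p_1,\dots,p_T$ are legal, and the run we considered is the true one. Its output has suboptimality at least $h_{T+1}-h_M\ge cNe^{-2T/N}\ge cN\sqrt{\eps/B}$.

Lemma~\ref{lem:minorant} with $t=0$ and $v=0$ gives $f(p_0)-f(\xs)\le\norm{g_0}^2/(2\alpha_0)\le32C_3N$. Multiply $f$ by $B/(32C_3N)$, and dilate the domain so that the strong convexity parameter becomes $\alpha$. The result is an admissible instance. With probability at least $0.8$, the output has suboptimality at least $c\sqrt{B\eps}$. This exceeds $\eps$ when $\eps/B$ is below a small constant. \qed

\subsection{Proof of Corollary \ref{cor:smooth}}

For the upper bound, take $B=\beta R^2/2$ and run the algorithm of Theorem~\ref{thm:upper} with $\alpha=\Delta_i/(4R^2)$ in phase $i$. The current point stays in the initial sublevel set, where convexity gives $\norm{\nabla f(x)}\ge\Phi(x)/R$. So $\norm{\nabla f(x)}\ge\sqrt{\alpha\Delta_i}$ whenever $\Phi(x)\ge\Delta_i/2$. This was the only use of the P\L{} condition. Phase $i$ now takes $O(d2^i)$ rounds, and the total is $O(dA)$.

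For the lower bound, apply Theorem~\ref{thm:convex} with $B=\eps/c$ and $\alpha=2B/R^2$, so that $\kappa=\Theta(A)$ and $\Lambda=O(\log(dA))$. Its hypothesis on $d$ follows from $d\ge C\log(A)^3$. Strong convexity places the initial sublevel set within distance $R$ of $\xs$. \qed

\end{document}
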